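\documentclass{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\pb}{\mathbb{P}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Memory, Feedback and Delay in Resource Allocation\\ over a Noisy Channel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the model of Stochastic Processing under Imperfect Information of Xu and Zhong, a scheduler with $v$ bits of memory controls a network of queues that it observes only through a noisy channel. They showed that some capacity is lost for every finite $v$, and none in the limit. We determine the loss. It is of exact order $\gamma^{-2^v/J}$, where $\gamma$ is the largest cross-ratio of the channel matrix and $J$ is the number of corners of the capacity region. Thus about $\log_2 J+\log_2\log_\gamma(1/\delta)$ bits are necessary and sufficient to lose only a fraction $\delta$ of capacity.

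We also address two problems that Xu and Zhong left open. First, the encoder does not need to see the scheduler's memory. Three bits of encoder memory attain the above law without feedback. If the scheduler updates its memory without lag, then feedback is worth exactly nothing: an encoder with $|\X|+3$ states and no feedback, where $\X$ is the input alphabet, does as well as an unlimited encoder with feedback. The proof uses a queue as a clock. Second, the same scheduler memory suffices for a mean queue length of $O(1/\delta)$ at load $1-\delta$, which is the optimal order even under full information.

\medskip
\noindent\emph{Keywords}: stochastic processing network, scheduling, noisy channel, finite memory, feedback, heavy traffic.
\end{abstract}

\section{Introduction}

A scheduler in a data center or a service system rarely sees the queues it controls. It sees reports about them, the reports are corrupted on the way, and it can retain only a summary of what it has received. A designer therefore wants to know how much throughput a given channel costs, how much memory buys it back, and whether the repair is paid for in delay.

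Xu and Zhong \cite{XZ} gave these questions a precise form. In their model, Stochastic Processing under Imperfect Information (SPII), an \emph{encoder} with $k$ bits of memory watches $N$ queues and sends one symbol per slot through a memoryless channel. A \emph{receiver} with $v$ bits of memory reads the output and selects the schedule. The \emph{capacity factor} $\rho^*_{k,v}$ is the largest fraction of the full-information capacity region that a single pair of policies can stabilize. They showed that $\rho^*_{k,v}<1$ for finite $v$ if the channel matrix is positive, that $\rho^*_{k,v}\to1$ as $v\to\infty$, and that encoder memory stops helping beyond a threshold that depends on the network. Three issues remained.

\medskip
\noindent{\bf I. The size of the loss.} No rate is given for $1-\rho^*_{k,v}$. To lose a fraction $\delta$, the receiver in \cite{XZ} estimates the arrival rates to an accuracy of order $\delta$, and it uses at least order $\log(1/\delta)$ bits.

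\noindent{\bf II. Feedback.} The threshold result assumes \emph{memory-feedback}, meaning that the encoder can read the receiver's memory. Xu and Zhong asked whether this assumption can be removed, and expected the result to fail without it.

\noindent{\bf III. Delay.} Their analysis concerns stability, and they proposed delay as a subject for future work.

\subsection{Preview of Main Results}

The answer depends on the channel through one number, its largest cross-ratio $\gamma$. Its exponent depends on the network through the number $J$ of corners of the capacity region.
\begin{enumerate}
\item If $1<\gamma<\infty$, then with or without feedback, and for every $k\ge3$,
\[
1-\rho^*_{k,v}=\Theta\big(\gamma^{-2^v/J}\big).
\]
The constants are explicit. For one server and $N$ parallel queues they depend only on $\gamma$. If $\gamma=\infty$, a receiver with $J$ states loses nothing.
\item If the receiver updates its memory without lag, then for every channel, network and $v$, an encoder with $|\X|+3$ states and no feedback attains exactly the capacity factor of an encoder with feedback and unlimited memory.
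\item A receiver with $J\log_\gamma(1/\delta)+O(1)$ states, the number needed for stability at load $1-\delta$, already keeps the mean queue length at $O(1/\delta)$.
\end{enumerate}

\noindent{\bf Key implications.} The loss is doubly exponentially small in the number of receiver bits. For eight parallel queues and a binary symmetric channel with crossover probability $0.1$, six bits bring it below $10^{-8}$. Shannon capacity is not the relevant measure of the channel: erasing $99\%$ of the outputs divides the Shannon capacity by $100$ and leaves $\gamma$ unchanged. Finally, a return link for the receiver's state is unnecessary, because the queues already carry that information.

\subsection{Organization}

Sections \ref{sec:model} and \ref{sec:results} give the model and the theorems. Section \ref{sec:lit} discusses earlier work, and Section \ref{sec:overview} outlines the arguments. The proofs occupy Sections \ref{sec:prelim}--\ref{sec:delay}, with four auxiliary lemmas proved in the Appendix.

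\subsection{Notation}

We write $[n]=\{1,\dots,n\}$. Inequalities between vectors, the positive part $(\cdot)^+$ and the minimum $\wedge$ are coordinatewise. The unit vectors are $e^1,\dots,e^N$, and $\|\cdot\|$ is the Euclidean norm. The letters $c$ and $c'$ denote positive constants that may change from line to line.

\section{The Model}\label{sec:model}

{\bf Network.} There are $N$ queues, which evolve as
\[
Q(t)=(Q(t-1)-D(t))^++A(t),\qquad t=1,2,\dots,
\]
where the schedule $D(t)$ lies in a finite set $\Pi\subset\mathbb Z_+^N$. As in \cite{XZ}, $\Pi$ is closed under decreasing coordinates, contains the unit vectors, and has at least two maximal elements. Let $b$ be the largest entry of any schedule. The capacity region $\Lambda$ consists of the vectors $\lambda\ge0$ that are strictly dominated by a point of $\operatorname{conv}\Pi$.

For each $\lambda\in\Lambda$ fix any law on $\{0,\dots,b\}^N$ with mean $\lambda$. The arrival vectors $A(t)$ are i.i.d.\ with this law and independent of all other sources of randomness. For $b=1$ this includes the Bernoulli arrivals of \cite{XZ}. (For $b>1$, Bernoulli arrivals cannot fill $\Lambda$.)

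\medskip
\noindent{\bf Channel.} The alphabets $\X$ and $\mathcal Y$ are finite. The input $X(t)=x$ produces the output $Y(t)=y$ with probability $C_{xy}$, independently of the past. Outputs that no input can produce are discarded.

\medskip
\noindent{\bf Policies.} The encoder's memory $M(t)$ takes at most $2^k$ values, and the receiver's memory $S(t)$ takes at most $2^v$ values. With independent uniform random variables $U_e(t)$ and $U_r(t)$,
\begin{align}
(X(t),M(t))&=\phi\big(Q(t-1),A(t-1),M(t-1),U_e(t)\big),\label{eq:enc}\\
(D(t),S(t))&=\psi\big(Y(t),S(t-1),U_r(t)\big).\label{eq:rec}
\end{align}
The maps $\phi$ and $\psi$ do not depend on $t$ or $\lambda$. With \emph{feedback}, $\phi$ may also read $S(t-1)$. If a policy needs fewer memory values than are available, it treats the spare ones as copies of a value in use.

We call \eqref{eq:rec} \emph{lag-free} timing. In \cite{XZ}, $D(t)$ is as in \eqref{eq:rec}, but $S(t)$ is computed from $Y(t-1)$ in place of $Y(t)$, a lag introduced there for notational convenience. We call this \emph{lagged} timing, and we consider both.

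\subsection{Capacity Factor}

The process $W(t)=(Q(t),A(t),M(t),X(t),Y(t),S(t))$ is a Markov chain. A policy pair \emph{stabilizes} $\lambda$ if some finite set of states is reached at a positive time, with finite mean, from every initial state. For irreducible chains, which are the ones considered in \cite{XZ}, this is positive recurrence.\footnote{For Bernoulli arrivals, the policies built below have a single closed class. If arrivals pause, the queues can empty, and with empty queues the encoder lets the receiver reach any of its states.}

The capacity factor is the supremum of the numbers $\rho$ for which one policy pair stabilizes every $\lambda\in\rho\Lambda$. We write it as $\rho^{\rm fb}_{k,v}$ with feedback and $\rho^{\rm nf}_{k,v}$ without, and $\rho^*_{k,v}$ stands for either. The value at $k=\infty$ is the supremum over $k$.

\section{Main Results}\label{sec:results}

We first define the parameters that govern the answer.

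\begin{definition}[Cross-Ratio]
If all entries of $C$ are positive, let
\[
\gamma=\max_{x,x',y,y'}\frac{C_{xy}\,C_{x'y'}}{C_{xy'}\,C_{x'y}}.
\]
Otherwise let $\gamma=\infty$. Thus $\gamma=1$ exactly when the rows of $C$ are identical.
\end{definition}

\begin{definition}[Corners]
A \emph{corner} is a maximal element of $\Pi$ that is an extreme point of $\operatorname{conv}\Pi$. The corners are $d^1,\dots,d^J$. Let $\kappa$ be the largest number such that for every $i$ some $w\ge0$ satisfies $\ip{w}{d^i}=1$ and $\ip wd\le1-\kappa$ for all other $d\in\Pi$.
\end{definition}

Lemma \ref{lem:corners} below shows that $J\ge2$ and $\kappa>0$. For one server and $N$ parallel queues, $J=N$ and $\kappa=1$. For an $n\times n$ switch, $J=n!$ and $\kappa\ge1/n$.

\begin{theorem}[Memory Law]\label{thm:law}
The following hold for either timing, with or without feedback.
\begin{enumerate}
\item If $1<\gamma<\infty$, then for all $v\ge0$ and $3\le k\le\infty$,
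\[
\frac{\kappa}{2\gamma^2}\;\gamma^{-2^v/J}\;\le\;1-\rho^*_{k,v}\;\le\;\frac{2\gamma^4}{\sqrt\gamma-1}\;\gamma^{-2^v/J}.
\]
The lower bound holds for every $k$.
\item If $\gamma=\infty$, then $\rho^*_{k,v}=1$ whenever $2^v\ge J$ and $k\ge3$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Feedback Is Worthless]\label{thm:fb}
Under lag-free timing, for every channel, every $v\ge0$ and every $k$ with $2^k\ge|\X|+3$,
\[
\rho^{\rm nf}_{k,v}=\rho^{\rm fb}_{\infty,v}.
\]
\end{theorem}

\begin{theorem}[Delay]\label{thm:delay}
Let $\gamma>1$. There is a constant $c$, depending only on $\Pi$ and $C$, with the following property. For each $\delta\in(0,1)$ and either timing, there is a policy pair without feedback that stabilizes every $\lambda\in(1-\delta)\Lambda$ and satisfies, in steady state,
\[
\E\|Q\|_1\le c/\delta .
\]
The encoder has at most $J(b+1)^N$ states. The receiver has at most $J(\log_\gamma(1/\delta)+c)$ states if $\gamma<\infty$, and $J$ states if $\gamma=\infty$.
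\end{theorem}

\noindent{\bf Remark (Optimality).} For $\gamma<\infty$, Theorem \ref{thm:law} shows that stability alone requires $J\log_\gamma(1/\delta)-O(1)$ receiver states; its proof applies to any number of states. The order $1/\delta$ cannot be improved even with full information. For instance, take Bernoulli arrivals with equal rates at load $1-2\delta$. The workload along a supporting hyperplane of $\Lambda$ dominates a single-server queue whose mean is of order $1/\delta$ \cite{ES}.

\medskip
\noindent{\bf Remark (Timing).} Theorems \ref{thm:law} and \ref{thm:delay} apply to the model of \cite{XZ} as stated there. We prove the exact equality in Theorem \ref{thm:fb} only without the lag. With the lag, the encoder without feedback still attains the lag-free optimum (Proposition \ref{prop:sim}), and Theorem \ref{thm:law} shows that for $1<\gamma<\infty$ feedback changes the loss by at most a constant factor.

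\section{Related Literature}\label{sec:lit}

The model and the questions are those of Xu and Zhong \cite{XZ}; see \cite{WX} for a survey of the area. We also follow them in letting the encoder play the part of a Max-Weight scheduler \cite{TE}. Their one result without feedback for a receiver with memory concerns the limit $v\to\infty$, and it uses $\log N$ encoder bits and an initial synchronization. Trade-offs between memory and messaging have been studied for load balancing \cite{GTZ}, and stabilization over a channel has been studied for linear systems \cite{SM,TM}. We know of no earlier determination of the rate in Theorem \ref{thm:law}.

The closest work in method is that of Hellman and Cover \cite{HC}. They showed that an $m$-state machine testing two hypotheses from i.i.d.\ samples has optimal error of order $\gamma^{-m/2}$, where $\gamma$ is the ratio of the extreme likelihood ratios. This is the exponent of Theorem \ref{thm:law} for $J=2$. We borrow their comparison of flows across a cut, and their counters with end states that are rarely left. Tests among several hypotheses are considered in \cite{Shubert,Yak}; see \cite{BOS} for a survey. Managoli and Prabhakaran \cite{MP} treat two hypotheses when an adversary controls the sampling law, and, like us, they work with occupation measures. Liu and Miao \cite{LM} study a strategic sender facing a finite automaton. Our sender is cooperative, has $J$ messages, and cannot see the automaton.

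Cover \cite{Cover} showed that a free clock lets a machine with a few states test hypotheses with vanishing error. Theorem \ref{thm:fb} builds on this idea, but the model provides no clock, and we have to extract one from a queue whose drift is unknown. The policy for Theorem \ref{thm:delay} uses hysteresis, as do schedulers for systems with switching overhead \cite{HHL,WMJ}. Workload functions are standard in network control \cite{Meyn}.

\section{Overview of Proof Techniques}\label{sec:overview}

\emph{Lower bound in Theorem \ref{thm:law} (Section \ref{sec:lower}).} Near a corner, the receiver must use that corner almost always. We compare the stationary law of the receiver at one corner with the \emph{sum} of its laws at all the others. A large likelihood ratio requires many states in which the first law exceeds the sum, and such states cannot be shared between corners.

\emph{Theorem \ref{thm:fb} (Section \ref{sec:nofb}).} Slowing the receiver down does not change the service rates it can deliver, and a small perturbation of its schedules makes its state visible in the departure statistics. An encoder with a few states cannot read these statistics reliably by itself. We let the position of the longest queue specify both the hypothesis being tested and the moment at which the test ends.

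\emph{Upper bound in Theorem \ref{thm:law} (Section \ref{sec:upper}).} The previous step lets us assume that the encoder sees the receiver. We then give each corner a counter with about $2^v/J$ states.

\emph{Theorem \ref{thm:delay} (Section \ref{sec:delay}).} Slowing down is too costly for delay, so we use a fast receiver. The encoder selects a corner that stays efficient for order $1/\delta$ slots. The receiver wastes $O(1)$ slots, on average, in reaching it.

\section{Preliminaries}\label{sec:prelim}

\begin{lemma}\label{lem:corners}
For every $w\ge0$, $\max_{d\in\Pi}\ip wd=\max_i\ip w{d^i}$. Moreover $J\ge2$ and $\kappa>0$. If $b=1$, then $\kappa\ge1/\max_i\|d^i\|_1$.
\end{lemma}

The proof is in Appendix \ref{app:corners}. Next we view a receiver as a controlled Markov chain. Let $\psi(s'\mid s,y)$ be the probability that it moves from $s$ to $s'$ on processing $y$, and put
\[
P(s'\mid s,x)=\sum_yC_{xy}\,\psi(s'\mid s,y),\qquad \mu(s,x)=\E[D(t)\mid S(t-1)=s,\,X(t)=x].
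\]
Draw an edge from $s$ to $s'$ if $P(s'\mid s,x)>0$ for some $x$. The receiver is \emph{connected} if this graph is strongly connected. Every receiver has a \emph{closed component}, that is, a strongly connected set of states with no outgoing edge. Its restriction to that set is a connected receiver.

For a connected receiver with state set $\cS$, a measure $\nu$ on $\cS\times\X$ is \emph{balanced} if
\[
\sum_x\nu(s',x)=\sum_{s,x}\nu(s,x)P(s'\mid s,x)\qquad\text{for all }s'.
\]
Let $r(\psi)$ be the largest $\rho$ such that for every $i$ some balanced probability measure $\nu_i$ satisfies $\sum_{s,x}\nu_i(s,x)\mu(s,x)\ge\rho d^i$. Let $r_m$ be the supremum of $r(\psi)$ over connected receivers with at most $m$ states.

\begin{lemma}\label{lem:stat}
Suppose a policy pair, with or without feedback, stabilizes $\lambda$, and let $\cS$ be a closed component of its receiver. Then $W$ has a stationary version with $S(t)\in\cS$ and $\E D(t)\ge\lambda$. In it, the law of $(S(t-1),X(t))$ is balanced under lag-free timing, and the law of $(S(t),X(t))$ is balanced under lagged timing.
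\end{lemma}

\begin{proof}
The states of $W$ with $S\in\cS$ form a closed set. By stability, this set contains a positive recurrent state and so supports a stationary law. We have $Q(T)/T\ge T^{-1}\sum_{t\le T}(A(t)-D(t))$. The left side tends to zero in probability and the right side is bounded, so $\E D(t)\ge\lambda$. In each timing, the next memory state has conditional law $P(\cdot\mid s,x)$ given the stated pair, so balance follows from stationarity.
\end{proof}

If a pair stabilizes $\rho\Lambda$, it stabilizes $\rho'd^i$ for all $\rho'<\rho$ and all $i$. Hence, under lag-free timing,
\begin{equation}\label{eq:conv}
\rho^{\rm fb}_{\infty,v}\le r_{2^v}.
\end{equation}

\section{A Lower Bound on the Capacity Loss}\label{sec:lower}

Assume $\gamma<\infty$. Then a connected receiver is irreducible under every rule for choosing inputs, so a nonzero balanced measure gives positive mass to every state.

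\begin{lemma}\label{lem:ratio}
Let $\nu,\nu'$ be nonzero balanced measures for a connected receiver, with marginals $\pi,\pi'$ on $\cS$. Suppose that the set $\cS^+=\{s:\pi(s)>\pi'(s)\}$ is not all of $\cS$. Then $\pi(s)\le\gamma^{|\cS^+|+1}\pi'(s)$ for every $s$.
\end{lemma}

\begin{proof}
Put $a(s,y)=\sum_x\nu(s,x)C_{xy}$, and define $a'$ from $\nu'$ in the same way. Let $I_s$ be the smallest closed interval containing $\log(a(s,y)/a'(s,y))$ for all $y$. Expanding the products gives $a(s,y)a'(s,y')\le\gamma\,a(s,y')a'(s,y)$, so $I_s$ has length at most $\log\gamma$. It contains $\log(\pi(s)/\pi'(s))$, since $\pi(s)=\sum_ya(s,y)$.

We claim that $\bigcup_sI_s$ is an interval. If not, there are a number $z$ and a partition of $\cS$ into nonempty sets $\mathcal A,\mathcal B$ such that $a>e^za'$ on $\mathcal A\times\mathcal Y$ and $a<e^za'$ on $\mathcal B\times\mathcal Y$. The flow of $\nu$ from $\mathcal A$ to $\mathcal B$ is $\sum_{s\in\mathcal A,y}a(s,y)\psi(\mathcal B\mid s,y)$. It is positive by connectedness, and it exceeds $e^z$ times the corresponding flow of $\nu'$. In the reverse direction, the flow of $\nu$ is less than $e^z$ times that of $\nu'$. This is impossible, since a balanced measure has equal flows in the two directions.

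For $s\notin\cS^+$, the interval $I_s$ contains a nonpositive point and so lies in $(-\infty,\log\gamma]$. The part of $\bigcup_sI_s$ above $\log\gamma$ is therefore covered by $|\cS^+|$ intervals of length at most $\log\gamma$. By the claim, it ends no later than $(|\cS^+|+1)\log\gamma$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{thm:law}]
Suppose that a pair whose receiver has $m$ states stabilizes $\rho d^i$ for every $i$. Put $\eps=(1-\rho)/\kappa$. It suffices to prove $\eps\ge\frac12\gamma^{-m/J-2}$, so we may assume $\eps\le1$.

Fix one closed component. Let $\pb_i$ be the stationary law from Lemma \ref{lem:stat} at $\lambda=\rho d^i$. Let $\nu_i$ be its balanced measure and $\pi_i$ its law of the receiver state. With $w$ from the definition of $\kappa$,
\[
\rho\le\E_i\ip wD\le1-\kappa\,\pb_i(D\ne d^i),\qquad\text{so}\qquad\pb_i(D\ne d^i)\le\eps.
\]

The measure $\sum_{j\ne i}\nu_j$ is balanced and has total mass at least $1$. So Lemma \ref{lem:ratio} applies and gives
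\[
\pi_i\le\gamma^{m_i+1}\sum_{j\ne i}\pi_j,\qquad\text{where}\quad m_i=\Big|\Big\{s:\pi_i(s)>\sum_{j\ne i}\pi_j(s)\Big\}\Big|.
\]
These sets of states are disjoint for different $i$, so $\sum_im_i\le m$.

We also have $C_{xy}\le\gamma C_{x'y}$ for all $x,x',y$, because some $y'$ has $C_{x'y'}\ge C_{xy'}$. Hence the conditional probability of $D(t)=d$ given $S(t-1)=s$ changes by a factor of at most $\gamma$ between $\pb_i$ and $\pb_j$. It follows that
\[
1-\eps\le\pb_i(D=d^i)\le\gamma^{m_i+2}\sum_{j\ne i}\pb_j(D=d^i).
\]
Divide by $\gamma^{m_i+2}$, average over $i$, and use convexity:
\[
(1-\eps)\,\gamma^{-m/J-2}\le\frac1J\sum_j\pb_j(D\ne d^j)\le\eps.
\]
Since $\gamma^{-m/J-2}\le1$, this gives $\eps\ge\frac12\gamma^{-m/J-2}$.
\end{proof}

\section{Removing Memory-Feedback}\label{sec:nofb}

\begin{proposition}\label{prop:sim}
Let $\psi$ be a connected receiver and let $\rho<r(\psi)$. For either timing, there are a receiver with the same states and an encoder with $|\X|+3$ states that stabilize every $\lambda\in\rho\Lambda$ without feedback.
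\end{proposition}

Proposition \ref{prop:sim} gives $\rho^{\rm nf}_{k,v}\ge r_{2^v}$ when $2^k\ge|\X|+3$. Together with \eqref{eq:conv}, it proves Theorem \ref{thm:fb}. The rest of this section proves the proposition.

Write $r=r(\psi)$, $\cS=\{0,\dots,m-1\}$ and $\bar b=b\sqrt N$. A \emph{direction} is a vector $w\ge0$ with $\|w\|=1$. For a direction $w$, the number $H(w)=\max_{d\in\Pi}\ip wd$ lies in $[N^{-1/2},\bar b]$. Fix $\eps\in(0,1)$ with
\begin{equation}\label{eq:eps}
(r-\rho)N^{-1/2}\ge(5+\bar b)\eps .
\end{equation}
The first lemma describes what the encoder would send if it knew the receiver's state. It is proved in Appendix \ref{app:rule}.

\begin{lemma}\label{lem:rule}
For each direction $w$ there are maps $f_w:\cS\to\X$ and $h_w:\cS\to\mathbb R$, with $h_w$ bounded and Lipschitz in $w$, such that the function
\[
\Gamma_w(s,x)=\ip w{\mu(s,x)}+\sum_{s'}P(s'\mid s,x)h_w(s')-h_w(s)
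\]
satisfies $\Gamma_w(s,f_w(s))\ge rH(w)-\eps$ for every $s$.
\end{lemma}

\subsection{The Policies}

The construction has two integer parameters, an even square $K\ge4b$ and a much larger number $B$. Constants in this section may depend on $\Pi$, $C$, $\psi$ and $\eps$. They do not depend on $K$, $B$ or the arrival law.

\medskip
\noindent{\bf Receiver.} In each slot a \emph{tick} occurs with probability $\eta=B^{-6}$. On a tick the memory is updated according to $\psi$, and otherwise it is unchanged. Independently, the schedule is chosen according to $\psi$ with probability $1-\eps$. Otherwise it is drawn from a law $\chi_s$ with support $\{0,e^1,\dots,e^N\}$, where $s$ is the current state. Fix $x_0\in\X$ and put
\[
p_{n,s}=\pb\big(D_n(t)\text{ is odd}\mid S(t-1)=s,\ X(t)=x_0\big).
\]
We choose the laws $\chi_s$ so that, for each $n$, the numbers $p_{n,s}$, $s\in\cS$, are distinct.

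Suppose the receiver's state and the input are held fixed. Let $\xi$ be $A_n-D_n$, or the difference of two such variables for distinct queues. With probability bounded below, the schedule is a fair choice between $0$ and $e^n$. Hence $\operatorname{Var}\xi\ge c$, and $|\E e^{iu\xi}|\le e^{-cu^2}$ for $|u|\le\pi$. Fourier inversion gives two facts.
\begin{itemize}
\item[(F1)] Every atom of a sum of $t$ independent copies of $\xi$ has mass at most $c'/\sqrt t$.
\item[(F2)] For large $K$, a sum of $K^3$ independent copies of $\xi$ lies in each residue class modulo $mK$ with probability at least $1/(2mK)$.
\end{itemize}

\noindent{\bf Encoder.} Divide the integers into \emph{cells} $[jK,(j+1)K)$, and give cell $j$ the \emph{label} $j\bmod m\in\cS$. Its \emph{center} is $jK+K/2$. Its \emph{rim} consists of its first $b$ and last $b$ points. A walk with steps of size at most $b$ that starts at the center cannot leave the cell without visiting the rim.

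The encoder's states are $\mathsf{hold}(x)$ for $x\in\X$, $\mathsf{idle}$, $\mathsf{test}(0)$ and $\mathsf{test}(1)$. In slot $t$, let $n$ be the longest queue at time $t-1$, with ties going to the smallest index. Let $z=Q_n(t-1)$ and $w=Q(t-1)/\|Q(t-1)\|$. The encoder applies the following rules in order.
\begin{itemize}
\item[(E1)] In state $\mathsf{test}(a)$, put $O=(a+z+A_n(t-1))\bmod2$, and let $s'$ be the label of the cell of $z$. The current \emph{trial} survives with probability $\exp(-(O-p_{n,s'})^2/\sqrt K)$. If it does not survive, go to $\mathsf{idle}$. If it survives and $z$ is in a rim, the trial \emph{succeeds}: go to $\mathsf{hold}(f_w(s'))$. Otherwise go to $\mathsf{test}(z\bmod2)$.
\item[(E2)] If the state is $\mathsf{idle}$ and $z$ is a center, start a trial: go to $\mathsf{test}(z\bmod2)$.
\item[(E3)] With probability $B^{-2}$ a \emph{timeout} occurs, and a state that is not a hold state becomes $\mathsf{hold}(x_0)$. Then, independently, with probability $B^{-4}$ a \emph{wake-up} occurs, and the state becomes $\mathsf{idle}$.
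\end{itemize}
If $Q(t-1)=0$, the encoder instead goes to $\mathsf{hold}(x)$ with $x$ uniformly random. It then sends $x$ if its new state is $\mathsf{hold}(x)$, and $x_0$ otherwise. As long as the same queue remains longest and wastes no service, $O$ is the parity of $D_n(t-1)$.

\subsection{The Queue as a Clock}

\begin{lemma}\label{lem:listen}
Suppose the receiver stays in state $s$ and the input is $x_0$. Apply (E1) and (E2), starting from $\mathsf{idle}$, to a walk $z$ on $\mathbb Z$ with increments $A_n(t)-D_n(t)$. For every $\eps'>0$ there are $K$ and $T_1$ such that, with probability at least $1-\eps'$, some trial succeeds within $T_1$ slots and the first success has label $s$. The choice is uniform in $n$, $s$, the arrival law and the starting point.
\end{lemma}

\begin{proof}
Drop the index $n$ from $p_{n,s}$. Let $\tau$ be the time that the walk takes from a center to the rim, and let $O_1,O_2,\dots$ be the parities seen on the way. They are i.i.d.\ with mean $p_s$. A trial in a cell with label $s'$ succeeds with probability
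\[
\omega_{s'}=\E\exp\Big(-K^{-1/2}\sum_{t\le\tau}(O_t-p_{s'})^2\Big).
\]

\emph{Correct trials are not too unlikely.} The increments are bounded and their variance is bounded below. By the Berry--Esseen theorem, for large $K$ the walk moves at least $cK^{1/4}$ in the direction of its drift within $\sqrt K$ steps, with probability at least $1/4$. (If the drift is zero, fix either direction.) If this happens $j=\lceil K^{3/4}/c\rceil$ times in a row, then $\tau\le j\sqrt K$. Therefore
\begin{equation}\label{eq:omega}
\omega_s\ge(4e)^{-j}\ge\exp(-c'K^{3/4}).
\end{equation}

\emph{Wrong trials are much less likely.} Let $s'\ne s$ and $\Delta=|p_s-p_{s'}|>0$. We always have $\tau\ge K/(4b)$. By Hoeffding's inequality, outside an event of probability $c'e^{-cK}$, the average of $O_1,\dots,O_t$ is within $\Delta/4$ of $p_s$ for all $t\ge K/(4b)$. In that case
\[
\sum_{t\le\tau}\big[(O_t-p_{s'})^2-(O_t-p_s)^2\big]=\tau\Delta^2+2(p_s-p_{s'})\sum_{t\le\tau}(O_t-p_s)\ge\frac{K\Delta^2}{8b}.
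\]
So $\omega_{s'}\le e^{-\Delta^2\sqrt K/(8b)}\omega_s+c'e^{-cK}$. By \eqref{eq:omega}, for large $K$,
\begin{equation}\label{eq:omega2}
\omega_{s'}\le2e^{-c\sqrt K}\omega_s .
\end{equation}

\emph{A correct trial wins the race.} Let the encoder return to $\mathsf{idle}$ after each success. This does not affect the first success. In a \emph{round}, the walk goes to a center with label $s$ and from there to the rim. By (F2), a round has conditional mean length at most $4mK^4$. When the walk is at the center, a trial is either in progress or starts there. So the round ends in a success with label $s$ with conditional probability at least $\omega_s$. The first such success thus takes mean time at most $4mK^4/\omega_s$, and it occurs by time $K^5/\omega_s$ with probability at least $1-4m/K$.

At most one trial starts in each slot. By \eqref{eq:omega2}, the probability of a success with a wrong label by that time is at most $4K^5e^{-c\sqrt K}$. Take $K$ large and $T_1=\lceil K^5\exp(c'K^{3/4})\rceil+1$.
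\end{proof}

\begin{lemma}\label{lem:track}
Take $K$ and $T_1$ from Lemma \ref{lem:listen}, and put $t_0=B^5$. For all large $B$, and any initial state with $\|Q(0)\|_\infty>3bt_0$, the following holds with probability at least $1-2\eps'$. There is $t'<t_0$ such that $X(t_0)=f_{w'}(S(t_0-1))$, where $w'=Q(t')/\|Q(t')\|$.
\end{lemma}

\begin{proof}
Call queue $n$ \emph{long} if $Q_n(0)>bt_0$. Up to time $t_0$, long queues waste no service, and the longest queue is always a long one.

Ticks, timeouts and wake-ups are exogenous. With probability tending to $1$ as $B\to\infty$, they satisfy the following conditions.
\begin{itemize}
\item There is no tick in $[1,t_0]$.
\item The last wake-up $t_1$ in $[1,t_0]$ satisfies $2B^3<t_1<t_0-T_1$, and there is no wake-up in $[t_1-2B^3,t_1)$.
\item There is a timeout in $[t_1-2B^3,t_1-B^3)$, and none in $[t_1,t_1+T_1]$.
\end{itemize}
Condition on such a realization. The receiver stays in one state $s$, and the encoder holds one symbol during the $B^3$ slots before $t_1$. By (F1), with probability $1-O(T_1B^{-3/2})$, any two long queues differ by more than $2bT_1$ at time $t_1-1$. The longest queue then stays the same for the next $T_1$ slots.

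Lemma \ref{lem:listen} now applies from the wake-up at $t_1$. With probability at least $1-\eps'$, the encoder enters $\mathsf{hold}(f_{w'}(s))$ by slot $t_1+T_1$. It stays there through slot $t_0$.
\end{proof}

\subsection{Stability}

Let $\bar h$ and $\bar\Gamma$ be uniform bounds on $|h_w|$ and $|\Gamma_w|$. They do not depend on $K$ or $B$. Choose $\eps'$ with $2\eps'(\bar\Gamma+\bar b)\le\eps$. Then choose $K$ and $B$ as in Lemma \ref{lem:track}, with $4\bar h\eta\le\eps/2$.

Fix $T\ge t_0$, and start from any state with $\|Q(0)\|$ large compared with $T$. Put $w=Q(0)/\|Q(0)\|$. The direction of $Q(t)$, $t\le T$, is then as close to $w$ as we wish. Apply Lemma \ref{lem:track} from time $t-t_0$. By Lemma \ref{lem:rule} and the Lipschitz continuity of $\Gamma_w$ and $H$,
\begin{equation}\label{eq:Gam}
\E\,\Gamma_w(S(t-1),X(t))\ge rH(w)-3\eps,\qquad t_0\le t\le T.
\end{equation}

Write $\Gamma_w=\ip w\mu+\Xi$, so that $|\Xi|\le2\bar h$. Under lag-free timing,
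\[
\sum_{t\le T}\E\,\Xi(S(t-1),X(t))=\eta^{-1}\E\big[h_w(S(T))-h_w(S(0))\big]\le2\bar h/\eta .
\]
Under lagged timing the same bound holds for $\Xi(S(t),X(t))$. Replacing $S(t)$ by $S(t-1)$ costs at most $4\bar h\eta\le\eps/2$ per slot. The perturbation of the schedules costs at most $\eps\bar b$ per slot. So if $T$ is large enough, \eqref{eq:Gam} and \eqref{eq:eps} give, for every $\lambda\in\rho\Lambda$,
\[
\frac1T\sum_{t\le T}\E\ip w{D(t)}\ge rH(w)-(4+\bar b)\eps\ge\ip w\lambda+\eps .
\]

A queue that wastes service by time $T$ has $w_n\le bT/\|Q(0)\|$. Also $\|q+u\|\le\|q\|+\ip{q}{u}/\|q\|+\|u\|^2/(2\|q\|)$. Hence
\[
\E\|Q(T)\|-\|Q(0)\|\le-\eps T+\frac{2Nb^2T^2}{\|Q(0)\|}\le-\frac{\eps T}2
\]
for all initial states outside a finite set. Foster's criterion \cite{Hajek}, applied to the chain observed every $T$ slots, shows that a finite set is reached in finite mean time. This proves Proposition \ref{prop:sim}.\qed

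\section{A Receiver That Attains the Memory Law}\label{sec:upper}

From now on we use only two inputs, $x_+$ and $x_-$. For this restricted channel, the encoder of Proposition \ref{prop:sim} has five states and fits in three bits. To finish the proof of Theorem \ref{thm:law}, it remains to exhibit connected receivers with large $r(\psi)$.

\medskip
\noindent{\bf The case $\gamma=\infty$.} Choose $x_\pm$ and $y_-$ with $C_{x_+y_-}=0<C_{x_-y_-}$. The receiver has states $j\in[J]$ and uses $d^j$ in state $j$. On the output $y_-$ it advances cyclically with probability $1/2$. It is connected, and the point mass at $(i,x_+)$ is balanced. So $r(\psi)=1$, which proves Item 2.

\medskip
\noindent{\bf The case $1<\gamma<\infty$.} Put $\theta=\sqrt\gamma$, and choose $x_\pm,y_\pm$ with
\[
\frac{C_{x_+y_+}C_{x_-y_-}}{C_{x_+y_-}C_{x_-y_+}}=\gamma .
\]
The receiver turns the output $y_+$ into an \emph{up-step} with probability $a_+$, and the output $y_-$ into a \emph{down-step} with probability $a_-$. Under input $x_\pm$, these steps have probabilities $\alpha_\pm=a_+C_{x_\pm y_+}$ and $\beta_\pm=a_-C_{x_\pm y_-}$. Choose $a_+,a_-\in(0,1/2]$ so that $\alpha_+/\beta_+=\theta$. Then $\alpha_-/\beta_-=1/\theta$. Moreover $\beta_+\le\beta_-$, because $y_-$ maximizes $C_{x_-y}/C_{x_+y}$.

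Let $L=\lfloor2^v/J\rfloor$. If $L<2$, the claimed upper bound exceeds $1$, so assume $L\ge2$. The receiver has the shape of a comb. Its states are $(j,\ell)\in[J]\times[L]$, and it uses $d^j$ in state $(j,\ell)$.
\begin{itemize}
\item From $(j,1)$, an up-step leads to $(j+1,1)$ and a down-step to $(j-1,1)$, when these states exist. A further probability $1/2$, whatever the output, is assigned to the move to $(j,2)$.
\item From $(j,\ell)$ with $1<\ell<L$, the steps lead to $(j,\ell+1)$ and $(j,\ell-1)$.
\item From $(j,L)$, a down-step leads to $(j,L-1)$ with a small probability $\zeta>0$.
\end{itemize}
In all other cases the state is unchanged.

To obtain corner $i$, send $x_+$ in the states $(j,1)$ with $j\le i$ and in all the states $(i,\ell)$. Send $x_-$ elsewhere. The chain moves on a tree, so its stationary law $\pi$ satisfies detailed balance. The ratio $\pi(j+1,1)/\pi(j,1)$ equals $\theta$ for $j<i$, is at most $\theta$ for $j=i$, and equals $1/\theta$ for $j>i$. Hence
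\[
\sum_{j\ne i}\frac{\pi(j,1)}{\pi(i,1)}\le\frac{1+\theta^2}{\theta-1}\le\frac{2\gamma}{\theta-1}.
\]
Along the teeth,
\[
\pi(i,L)=\pi(i,1)\frac{\theta^{L-2}}{2\beta_+\zeta},\qquad \pi(j,L)=\pi(j,1)\frac{\theta^{2-L}}{2\beta_-\zeta}\quad(j\ne i).
\]
Therefore $\sum_{j\ne i}\pi(j,L)/\pi(i,L)\le2\gamma^{3-L}/(\theta-1)$. The mass of the states with $\ell<L$ tends to zero with $\zeta$. It follows that
\[
\liminf_{\zeta\to0}r(\psi)\ge1-\frac{2\gamma^{3-L}}{\theta-1}\ge1-\frac{2\gamma^4}{\theta-1}\,\gamma^{-2^v/J}.
\]
Proposition \ref{prop:sim} completes the proof of Theorem \ref{thm:law}.\qed

\section{Delay}\label{sec:delay}

We now prove Theorem \ref{thm:delay}. Constants in this section depend only on $\Pi$ and $C$. Put $R=3Nb^2/\delta$, and let $T\ge R$ be an integer of order $1/\delta$, to be fixed at the end.

\subsection{Workload and Margins}

Let $\cW=\{w\ge0:\ip wd\le1\text{ for all }d\in\Pi\}$, a polytope in $[0,1]^N$. Define the \emph{workload} and a smoothed version of it by
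\[
V(q)=\max_{w\in\cW}\ip wq,\qquad F(q)=\max_{w\in\cW}\Big\{\ip wq-\frac R2\|w\|^2\Big\}.
\]
Then $V-NR/2\le F\le V$. Let $\cW_0$ be the finite set of vectors obtained from the vertices of $\cW$ by setting any subset of the coordinates to zero. The \emph{margin} of corner $i$ is
\[
g_i(q)=V(q)-\max\{\ip wq:\ w\in\cW_0,\ \ip w{d^i}<1\}.
\]
Put $\bar g=\max_ig_i$. In one slot, $V$ and $F$ change by at most $Nb$, and each margin changes by at most $2Nb$. The next lemma is proved in Appendix \ref{app:geom}.

\begin{lemma}\label{lem:geom}
There is $c_1>0$ such that the following hold for all $q\ge0$.
\begin{itemize}
\item[(a)] $\bar g(q)\ge c_1V(q)$.
\item[(b)] If $d^i\wedge q=d^j\wedge q$, then $g_j(q)\ge g_i(q)-Nb$.
\item[(c)] $\nabla F$ is $(1/R)$-Lipschitz, $\nabla F(q)\in\cW$, and $\partial_nF(q)\le q_n/R$.
\item[(d)] If $g_j(q)>NR$, then $\ip{\nabla F(q)}{d^j}=1$.
\end{itemize}
\end{lemma}

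\subsection{The Policies}

{\bf Receiver.} For $\gamma=\infty$, use the $J$-state receiver of Section \ref{sec:upper}. For $\gamma<\infty$, let $L\ge2$ be the least integer with $\gamma^L\ge4\theta T$. The states are again $(j,\ell)\in[J]\times[L]$, with schedule $d^j$, and we call $\ell$ the \emph{depth}. An up-step increases the depth, unless it equals $L$. A down-step decreases the depth, with two exceptions. At depth $L$, it takes effect only with probability $\theta^{-L}$. At depth $1$, it leads to $(j+1,1)$, where $J+1$ is read as $1$.

A \emph{sojourn} is a maximal run of slots with the same schedule. Every sojourn but the first starts at depth $1$; for $\gamma=\infty$ all states have depth $1$. The following lemma is proved in Appendix \ref{app:ring}.

\begin{lemma}\label{lem:ring}
Suppose the first two memory updates of a sojourn are driven by arbitrary inputs, and all later ones by the input $x$. There are constants $c_2,c_3>0$, independent of $T$, such that:
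\begin{itemize}
\item[(a)] If $x=x_-$, the length of the sojourn has mean at most $c_2$ from depth $1$, and second moment at most $c_2T$ from any depth.
\item[(b)] If $x=x_+$, the length is at least $2T$ with probability at least $c_3$.
\end{itemize}
\end{lemma}

\noindent{\bf Encoder.} The encoder stores a \emph{target} $I\in[J]$ and the residues modulo $b+1$ of the last queue vector it saw. In slot $t$ it observes
\[
Q(t-1)-A(t-1)=Q(t-2)-\big(D(t-1)\wedge Q(t-2)\big).
\]
For $t\ge2$ it can therefore recover both $Q(t-2)$ and the departures $D(t-1)\wedge Q(t-2)$. It acts as follows.
\begin{enumerate}
\item If $g_I(Q(t-1))<\bar g(Q(t-1))/2$, it resets $I$ to a corner of largest margin.
\item It sends $x_+$ if the last departures equal $d^I\wedge Q(t-2)$, and $x_-$ otherwise.
\end{enumerate}
If $Q(t-1)=0$, it instead sets $I=1$ and sends $x_-$.

Call slot $t$ \emph{bad} if $D(t)=d^j$ with $g_j(Q(t-1))\le NR$. This event is determined by $W(t-1)$.

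\begin{lemma}\label{lem:bad}
There is a constant $c_4$, independent of $T$ and $\delta$, such that from any initial state with $\bar g(Q(0))\ge100NbT$, the expected number of bad slots in $(T,2T]$ is at most $c_4$.
\end{lemma}

\begin{proof}
Put $g=\bar g(Q(0))$. During $[0,2T]$, each margin varies by at most $4NbT\le0.04g$. Call corner $j$ \emph{safe} if $g_j(Q(0))\ge0.4g$. A safe corner keeps a margin of at least $0.36g>NR$, so only unsafe corners produce bad slots.

Suppose the encoder sends $x_+$ in a slot $t\in[2,2T]$, and $D(t-1)=d^j$. Its target has $g_I(Q(t-1))\ge0.48g$. By Lemma \ref{lem:geom}(b) applied at $Q(t-2)$,
\[
g_j(Q(0))\ge0.48g-3Nb-0.04g\ge0.41g,
\]
so $j$ is safe. Thus in a sojourn at an unsafe corner, every input after the first is $x_-$ until time $2T$. Under either timing, Lemma \ref{lem:ring}(a) applies to the part of the sojourn before that time.

The target changes at most once in $[1,2T]$. Indeed, after a reset its margin stays above $0.92g$, while $\bar g$ stays below $1.04g$. Call a sojourn that starts in $[2,2T]$ a \emph{try} if its corner is the current target. During a try, every input after the first is $x_+$ for as long as the target is unchanged. Couple the receiver with a copy that is fed $x_+$ from its third update on. Lemma \ref{lem:ring}(b) shows that, with conditional probability at least $c_3$, the try lasts until the target changes or time $2T$ is reached. So the expected number of tries is at most $2/c_3$.

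The corners are visited cyclically. Hence, while the target is fixed, one of every $J$ consecutive new sojourns is a try. The expected number of sojourns that start in $[2,2T]$ is therefore at most $J(2/c_3+2)$. Each contributes at most $c_2$ bad slots in conditional expectation. If the first sojourn is unsafe, it contributes at most $\E(\sigma-T)^+\le\E\sigma^2/T\le c_2$ bad slots to $(T,2T]$, where $\sigma$ is the length in Lemma \ref{lem:ring}(a).
\end{proof}

\subsection{Proof of Theorem \ref{thm:delay}}

Let $\lambda\in(1-\delta)\Lambda$ and $q=Q(t-1)$. By Lemma \ref{lem:geom}(c),
\[
F(Q(t))-F(q)\le\ip{\nabla F(q)}{A(t)-D(t)\wedge q}+\frac{Nb^2}{2R}.
\]
We have $\ip{\nabla F(q)}\lambda\le1-\delta$. A queue that wastes service has $\partial_nF(q)\le b/R$, so replacing $D(t)\wedge q$ by $D(t)$ costs at most $Nb^2/R$. By Lemma \ref{lem:geom}(d) and the choice of $R$,
\begin{equation}\label{eq:drift}
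\E[F(Q(t))-F(Q(t-1))\mid W(t-1)]\le-\delta/2+\mathbf 1\{t\text{ is bad}\}.
\end{equation}

Now fix $T=\lceil\max(3Nb^2,\,2c_4+1)/\delta\rceil$. Then $L\le\log_\gamma(1/\delta)+c$ when $\gamma<\infty$, so the receiver has the stated size. Put
\[
G_t=\big(F(Q(t))-c_5T\big)^+,\qquad c_5=100Nb/c_1+2Nb .
\]
Since $((a+u)^+)^2\le(a^+)^2+2a^+u+u^2$, inequality \eqref{eq:drift} yields
\[
\E[G_t^2-G_{t-1}^2\mid W(t-1)]\le G_{t-1}\big(-\delta+2\cdot\mathbf 1\{t\text{ is bad}\}\big)+N^2b^2 .
\]

Suppose first that $\bar g(Q(0))\ge100NbT$. Sum over $t\in(T,2T]$, and use Lemma \ref{lem:bad} and $|G_{t-1}-G_0|\le2NbT$. This gives
\begin{align*}
\E[G_{2T}^2-G_T^2\mid W(0)]&\le-\delta T(G_0-2NbT)+2c_4(G_0+2NbT)+N^2b^2T\\
&\le-G_0+c_6T,
\end{align*}
because $\delta T$ is at least $2c_4+1$ and is bounded by a constant. If $\bar g(Q(0))<100NbT$, then $G_t=0$ on $[0,2T]$ by Lemma \ref{lem:geom}(a), and the final bound holds trivially.

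Thus the nonnegative function $\E[G_T^2\mid W(0)=\cdot\,]$ has drift at most $-G_0+c_6T$ for the chain observed every $T$ slots. The set where $G_0\le c_6T+1$ is finite, so Foster's criterion gives stability. Telescoping gives $\limsup_nn^{-1}\sum_{j<n}\E G_{jT}\le c_6T$ from every initial state. Hence $\E G_0\le c_6T$ under every stationary law, as one sees by truncating $G$ and applying Fatou's lemma.

Finally, $e^n/b\in\cW$ for each $n$, so $\|q\|_1\le NbV(q)$. In steady state, therefore,
\[
\E\|Q\|_1\le Nb\big((c_5+c_6)T+NR/2\big)\le c/\delta.\qquad\qed
\]

\section{Conclusion and Future Work}

A noisy channel costs a fraction of order $\gamma^{-2^v/J}$ of the capacity region. Attaining this rate requires no feedback and only three bits at the encoder. With an encoder whose size depends only on the network, it also costs nothing in the order of the delay.

Several questions remain. We do not know whether feedback changes the exact value of the capacity factor under lagged timing, or what the exponent is when the encoder has neither feedback nor memory. The bounds in Theorem \ref{thm:law} are uniform in the size of the network only up to the factor $\kappa$, and the constant in Theorem \ref{thm:delay} may grow quickly with $N$. Finally, our policies use events of very small probability, which the model provides at no cost. It would be useful to know the exponent for deterministic receivers.

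\appendix
\section{Proofs}

\subsection{Proof of Lemma \ref{lem:corners}}\label{app:corners}

If all coordinates of $w$ are positive, the maximum of $\ip w\cdot$ over $\operatorname{conv}\Pi$ is attained at an extreme point, and that point is maximal in $\Pi$. The identity extends to all $w\ge0$ by continuity. If $J=1$, taking $w=e^n$ for each $n$ shows that $d^1$ dominates $\Pi$, contrary to assumption.

Since $d^i$ is a vertex, some $w$ satisfies $\ip wd<\ip w{d^i}$ for all other $d\in\Pi$. Comparison with $d^i-e^n$ shows that $w_n>0$ on the support of $d^i$. Let $w'$ agree with $w$ on this support and vanish elsewhere. For $d\ne d^i$, the restriction $d'$ of $d$ to the support lies in $\Pi$, and $d'\ne d^i$ because $d^i$ is maximal. So $\ip{w'}d=\ip w{d'}<\ip{w'}{d^i}$, and normalizing $w'$ gives $\kappa>0$. If $b=1$, take $w=d^i/\|d^i\|_1$. Every other schedule misses a coordinate of $d^i$.\qed

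\subsection{Proof of Lemma \ref{lem:rule}}\label{app:rule}

Let $u_w$ be the optimal value of the controlled chain with reward $\ip w{\mu(s,x)}\in[0,\bar b]$ and discount factor $1-\sigma$. It satisfies the Bellman equation \cite{Put}
\[
u_w(s)=\max_x\Big\{\ip w{\mu(s,x)}+(1-\sigma)\sum_{s'}P(s'\mid s,x)u_w(s')\Big\}.
\]
Moreover $0\le u_w\le\bar b/\sigma$, and $u_w$ is $(\bar b/\sigma)$-Lipschitz in $w$. Average the Bellman inequality over the balanced measure $\nu_i$ in the definition of $r$. This gives $\sigma\max_su_w(s)\ge r\ip w{d^i}$ for every $i$. By Lemma \ref{lem:corners}, $\sigma\max_su_w(s)\ge rH(w)$.

Under uniformly random inputs the chain is irreducible. Let $\bar\tau$ bound its mean hitting times. Using such inputs until $s'$ is reached shows that $u_w(s)\ge(1-\sigma\bar\tau)u_w(s')\ge u_w(s')-\bar\tau\bar b$. Hence $\sigma u_w(s)\ge rH(w)-\sigma\bar\tau\bar b$ for every $s$.

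Choose $\sigma$ with $\sigma\bar\tau\bar b\le\eps$. Let $h_w=(1-\sigma)u_w$, and let $f_w(s)$ attain the maximum in the Bellman equation. Then $\Gamma_w(s,f_w(s))=\sigma u_w(s)\ge rH(w)-\eps$.\qed

\subsection{Proof of Lemma \ref{lem:geom}}\label{app:geom}

(a) By Lemma \ref{lem:corners} and linear programming duality, there are $t_1,\dots,t_J\ge0$ with $\sum_jt_jd^j\ge q$ and $\sum_jt_j=V(q)$. Pick $i$ with $t_i\ge V(q)/J$. Since $\cW_0$ is finite, there is $c>0$ such that $\ip w{d^i}<1$ implies $\ip w{d^i}\le1-c$ for $w\in\cW_0$. Every such $w$ has $\ip wq\le V(q)-ct_i$. So $g_i(q)\ge cV(q)/J$.

(b) If $d^i_n\ne d^j_n$, then $q_n\le b$. Given $w\in\cW_0$ with $\ip w{d^j}<1$, set these coordinates of $w$ to zero. The resulting $w'\in\cW_0$ has $\ip{w'}{d^i}=\ip{w'}{d^j}<1$ and $\ip{w'}q\ge\ip wq-Nb$.

(c) The maximizer in the definition of $F(q)$ is unique and equals $\nabla F(q)$. It is the Euclidean projection of $q/R$ onto $\cW$, which gives the first two claims. If its $n$th coordinate exceeded $q_n/R$, lowering that coordinate would give a point of $\cW$ closer to $q/R$.

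(d) By first-order optimality, $w^*=\nabla F(q)$ maximizes $\ip\cdot{q-Rw^*}$ over $\cW$. It is therefore a convex combination of vertices $w$ that also maximize this function. Each of them satisfies $\ip wq\ge\ip w{q-Rw^*}\ge V(q)-NR$. If $g_j(q)>NR$, this forces $\ip w{d^j}=1$.\qed

\subsection{Proof of Lemma \ref{lem:ring}}\label{app:ring}

Each update ends the sojourn with probability at most $1/2$, so the sojourn survives its first two updates with probability at least $1/4$. If $\gamma=\infty$, its remaining length is geometric under $x_-$ and infinite under $x_+$, and both claims follow. Assume $\gamma<\infty$, and regard the end of the sojourn as depth $0$.

(a) Under $x_-$, let $E_\ell$ be the mean time to pass from depth $\ell$ to depth $\ell-1$. Then $E_L=\theta^L/\beta_-$, and $E_\ell=1/\beta_-+E_{\ell+1}/\theta$ for $\ell<L$. Hence
\[
E_\ell\le\frac1{\beta_-}\Big(\frac\theta{\theta-1}+\theta^\ell\Big),
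\]
and the mean exit time from depth $\ell$ is at most $c\theta^\ell$. A sojourn that starts at depth $1$ has depth at most $3$ after two updates, which gives the first bound. The mean exit time from every depth is at most $c\theta^L$, so by the Markov property its second moment is at most $2c^2\gamma^L$. The minimality of $L$ gives $\gamma^L\le c'T$, and the second bound follows.

(b) Under $x_+$, the gambler's ruin formula shows that depth $L$ is reached before depth $0$ with probability at least $1-1/\theta$. From depth $L$, a descent begins with probability at most $\theta^{-L}$ in each slot. It reaches depth $0$ before returning to depth $L$ with probability at most $\theta^{1-L}$. The probability of an exit within the next $2T$ slots is thus at most $2T\theta\gamma^{-L}\le1/2$. We may take $c_3=(1-1/\theta)/8$.\qed

\end{document}
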